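\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[A short proof of the optimal thresholds]{A short proof of the optimal thresholds for Latin squares, Steiner triple systems, and edge colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jain--Pham and Keevash that Latin squares and Steiner triple systems appear in random $3$-uniform hypergraphs at density $O(\log n/n)$, and that $K_{n,n}$ and $K_{2n}$ have optimal edge-colorings from random lists of size $O(\log n)$. The main step splits a regular bipartite expander into two regular expanders by one application of the local lemma. It shows that every $d$-regular bipartite expander, however sparse, has an $O(1/d)$-spread random $1$-factorization. The non-bipartite cases then follow from classical exact constructions.
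\end{abstract}
\maketitle

\section{Introduction}
For a finite set $X$, let $X_p$ be obtained by keeping each element independently with probability $p$. A basic problem is to decide how large $p$ must be before $X_p$ is likely to contain a member of a given family $\mc H\subseteq 2^X$. Call a random subset $Z$ of $X$ \emph{$q$-spread} if $\mb P[S\subseteq Z]\le q^{|S|}$ for every $S\subseteq X$. The following theorem of Frankston, Kahn, Narayanan and Park, later strengthened by Park and Pham \cite{PP}, turns spread into a bound on $p$.

\begin{thm}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K$ with the following property. If $\mc H\subseteq 2^X$ has a $q$-spread random member and $Kq\log|X|\le p\le 1$, then $X_p$ contains a member of $\mc H$ with probability tending to $1$ as $|X|\to\infty$.
\end{thm}

We are concerned with three kinds of designs. A \emph{Steiner triple system} on $n$ points is a set of triples covering each pair exactly once. A \emph{$1$-factorization} of a $d$-regular graph is a proper edge-coloring with $d$ given colors. We identify an edge-coloring, or an ordered decomposition into subgraphs, with its set of pairs (edge, color). A \emph{Latin square} of order $n$ is a $1$-factorization of $K_{n,n}$, and so is a subset of $[n]^3$. We write $G^{(3)}(n,p)$ and $G^{(3)}((n,n,n),p)$ for $X_p$ when $X=\binom{[n]}3$ and $X=[n]^3$, respectively. A \emph{random $(k,d)$-list assignment} gives the edges of a graph independent uniformly random $k$-subsets of $[d]$.

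The thresholds for these designs were the subject of questions and conjectures of Johansson \cite{Joh}, Casselgren and H\"aggkvist \cite{CH}, Luria and Simkin \cite{LS}, Simkin \cite{Sim}, and Kang, Kelly, K\"uhn, Methuku and Osthus \cite{KKKMO}. Density $\Omega(\log n/n)$ is needed just to cover all pairs. Sah, Sawhney and Simkin \cite{SSS} proved an upper bound of $n^{-1+o(1)}$, which was lowered to $O(\log^2n/n)$ in \cite{KKKMO}. Jain and Pham \cite{JP} and, independently, Keevash \cite{Kee} then found the correct order. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[\cite{JP,Kee}]\label{thm:main}
There is an absolute constant $C$ such that, for $p\ge C\log n/n$ and $k\ge C\log n$, each of the following holds with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item $G^{(3)}(n,p)$ contains a Steiner triple system, when $n\equiv1,3\pmod 6$.
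\item $G^{(3)}((n,n,n),p)$ contains a Latin square.
\item $K_{n,n}$ can be properly edge-colored from a random $(k,n)$-list assignment.
\item $K_{2n}$ can be properly edge-colored from a random $(k,2n-1)$-list assignment.
\end{enumerate}
\end{thm}

We deduce this from a statement about expanders. For a vertex set $U$ in a graph $G$, let $\partial U$ be the set of edges with exactly one end in $U$. A $d$-regular graph $G$ is an \emph{$\eta$-expander} if $|\partial U|\ge\eta d|U|$ whenever $|U|\le|V(G)|/2$. All subgraphs in a decomposition are spanning, and are identified with their edge sets.

\begin{thm}\label{thm:spread}
For every $\eta>0$ there is $D\in\mb N$ such that the following holds for every $d$-regular bipartite $\eta$-expander $G$. Let $1\le m\le d/D$, and let $d_1,\dots,d_m\in\{\lfloor d/m\rfloor,\lceil d/m\rceil\}$ have sum $d$. Then $G$ has a $(2/m)$-spread random decomposition $(G_1,\dots,G_m)$ in which each $G_i$ is a $d_i$-regular $(\eta/2)$-expander. Consequently, $G$ has a $(4D/d)$-spread random $1$-factorization.
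\end{thm}

This takes the place of \cite[Theorem 3]{JP}, and needs no density assumption. Remark~\ref{rem:compare} compares the two hypotheses.

\subsection{Techniques}
The general plan comes from earlier work. Decomposing into sparse regular graphs, using flows to obtain exact regularity and K\H{o}nig's theorem to finish, is due to \cite{KKKMO}. From \cite{JP} we take three ideas: to split recursively with summable losses, to make all corrections on a small random set of edges, and to bound the spread through the distribution conditioned by the local lemma. The simplification comes from two changes.

\smallskip
\paragraph{\bf The local lemma on cuts}
In \cite{JP} the local lemma controls only the vertex degrees. Four further conditions on pairs of vertex sets are checked by union bounds. One of these is obtained only for a typical input graph, so the recursion must use the spread of its earlier steps and condition on their success. We apply the local lemma to the cuts themselves. It is enough to consider connected sets $U$. Each vertex lies in at most $d^{2s}$ such sets of size $s$, and each of their cuts has at least $\eta ds$ edges, so the local lemma applies with room to spare. A single inequality on cuts then gives both the flow condition and the expansion of the two halves. Thus the splitting step never fails, and it can be iterated without reference to the number of vertices. Applying the local lemma to connected sets is an idea of Frieze and Molloy \cite{FM}, who used it to split an expander into expanders that need not be regular; see also Bilu and Linial \cite{BL}.

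\smallskip
\paragraph{\bf Exact constructions}
For parts (1) and (4) of Theorem~\ref{thm:main}, both \cite{JP} and \cite{Kee} rely on the probabilistic reductions \cite[Theorems 1.6 and 1.7]{KKKMO}. We do not need these. Two bipartite $1$-factorizations give a $1$-factorization of $K_{2n}$ by splitting vertices, a simple case of Hilton's amalgamation method \cite{Hil} (see also \cite{Johnson}). Three colorings of a complete graph give a Steiner triple system by the constructions of Bose \cite{Bose} and Skolem \cite{Sko}; the freedom to use three different colorings is exploited, for instance, in \cite{BCHW}. We observe that these constructions lose only a constant factor in the spread.

\smallskip
Apart from Theorem~\ref{thm:FKNP}, the only results used without proof are the integral flow theorem, K\H{o}nig's edge-coloring theorem and Hoeffding's inequality.

\subsection{Related work}
To our knowledge, \cite{JP} and \cite{Kee} contain the only previous proofs of Theorem~\ref{thm:main}. Keevash combines iterative absorption with the analysis of a constrained random greedy process. More recently, Allsop and Morris \cite{AM} proved that a uniformly random Latin square satisfies the $O(1/n)$-spread inequality for sets of entries confined to suitable fractions of the rows and columns. Lesgourgues and Postle \cite{LP} constructed $n^{-1+\gamma}$-spread Latin squares with high girth and no proper subsquares, for every $\gamma>0$.

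\section{Preliminaries}
In a directed graph, let $\partial^+U$ and $\partial^-U$ be the sets of arcs leaving and entering $U$. The value of a function on a set means the sum of its values there. We use the Gale--Hoffman form of the max-flow min-cut theorem; see \cite[Chapter 11]{Sch}.

\begin{lem}\label{lem:flow}
Let $\ell\le u$ be integer functions on the arcs of a directed graph, and let $b$ be an integer function on its vertices with sum zero. Suppose that $\ell(\partial^+U)-u(\partial^-U)\le b(U)$ for every vertex set $U$. Then some integer function $f$ with $\ell\le f\le u$ has net outflow $b(v)$ at every vertex $v$.
\end{lem}

Next is the Lov\'asz local lemma, with the bound on the conditional distribution recorded by Haeupler, Saha and Srinivasan \cite{HSS}. We include the standard proof.

\begin{lem}\label{lem:LLL}
Consider independent random variables indexed by a finite set $E$, and finitely many events $\mc B_j$, where $\mc B_j$ is determined by the variables in $T_j\subseteq E$. Given $x_j\in[0,1)$, put
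\[w(T)=\prod_{j:\,T_j\cap T\ne\emptyset}(1-x_j).\]
Suppose that $\mb P[\mc B_j]\le x_jw(T_j)$ for all $j$. Then the event $\mc G$ that no $\mc B_j$ occurs has positive probability, and $\mb P[\mc E\mid\mc G]\le\mb P[\mc E]/w(T)$ for every event $\mc E$ determined by the variables in $T$.
\end{lem}
\begin{proof}
Let $\mc G_J$ be the event that no $\mc B_j$ with $j\in J$ occurs. We prove both assertions for $\mc G_J$ by induction on $|J|$. The inductive hypothesis gives $\mb P[\mc B_j\mid\mc G_{J'}]\le x_j$ for $J'\subsetneq J$. By the chain rule, $\mb P[\mc G_J]\ge\mb P[\mc G_{J_0}]\prod_{j\in J\setminus J_0}(1-x_j)$ for every $J_0\subseteq J$. Taking $J_0=\emptyset$ gives positivity. Taking $J_0=\{j\in J:T_j\cap T=\emptyset\}$ gives
\[\mb P[\mc E\cap\mc G_J]\le\mb P[\mc E]\,\mb P[\mc G_{J_0}]\le\mb P[\mc E]\,\mb P[\mc G_J]/w(T).\qedhere\]
\end{proof}

\begin{lem}[Hoeffding \cite{Hoe}]\label{lem:Hoeffding}
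If $Y$ is a sum of at most $N$ independent $\{0,1\}$-valued random variables, then $\mb P[|Y-\mb EY|>a]\le2\exp(-2a^2/N)$ for all $a>0$.
\end{lem}

We also record two elementary facts about spread.
\begin{enumerate}
\item[(S1)] If $Z_1$ is $q_1$-spread and $Z_2$ is $q_2$-spread conditionally on each value of $Z_1$, then $Z_1\cup Z_2$ is $(q_1+q_2)$-spread. Indeed, sum the bound $\mb P[T\subseteq Z_1,\ S\setminus T\subseteq Z_2]\le q_1^{|T|}q_2^{|S\setminus T|}$ over $T\subseteq S$.
\item[(S2)] A uniformly random bijection between two $k$-sets is $(e/k)$-spread. Indeed, it contains $s\le k$ given pairs with probability at most $(k-s)!/k!\le(k!)^{-s/k}\le(e/k)^s$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:spread}}
\subsection{Balanced cuts}
In this subsection and the next, $G$ is a $d$-regular bipartite $\eta$-expander with sides $A,B$ and vertex set $V$, and $d=d_1+d_2$ for integers $d_1,d_2$. We assume that
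\begin{equation}\label{eq:hyp}
\eta d^{1/3}\ge4\log(8d)\qquad\text{and}\qquad\theta_i:=d_i/d\ge1/4\quad(i=1,2).
\end{equation}
Put $\delta=d^{-1/3}$. Expansion at a single vertex gives $\eta\le1$, so $\delta<1/8$. Direct all edges from $A$ to $B$. Let $\mc U$ be the family of nonempty sets $U\subseteq V$ such that $|U|\le|V|/2$ and $G[U]$ is connected.

We will commit most edges to one of the two halves in advance, leaving about a $2\delta$ fraction free.

\begin{definition}
A pair $(R_1,R_2)$ of disjoint edge sets is \emph{balanced at $U$} if
\begin{equation}\label{eq:balanced}
\Bigl||R_i\cap F|-(\theta_i-\delta)|F|\Bigr|\le\frac\delta2|\partial U|\qquad\text{for }i\in\{1,2\}\text{ and }F\in\{\partial^+U,\partial^-U\}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:extend}
If $(R_1,R_2)$ is balanced at every $U\in\mc U$, then $G$ has a decomposition $(G_1,G_2)$ in which $G_i$ is a $d_i$-regular $(1-8\delta)\eta$-expander containing $R_i$.
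\end{proposition}
\begin{proof}
First, the pair is balanced at every $U\subseteq V$. If $|U|\le|V|/2$, then the vertex sets $U_j$ of the components of $G[U]$ lie in $\mc U$, and $\partial^\pm U$ is the disjoint union of the sets $\partial^\pm U_j$. So \eqref{eq:balanced} follows from the triangle inequality. For larger $U$, pass to the complement, which only exchanges $\partial^+U$ and $\partial^-U$.

Now apply Lemma~\ref{lem:flow} with $\ell=\mathbf 1_{R_1}$ and $u=1-\mathbf 1_{R_2}$, and with $b=d_1$ on $A$ and $b=-d_1$ on $B$. The constant function $\theta_1$ has net outflow $b$, so $b(U)=\theta_1(|\partial^+U|-|\partial^-U|)$. By \eqref{eq:balanced},
\begin{align*}
\ell(\partial^+U)-u(\partial^-U)&=|R_1\cap\partial^+U|+|R_2\cap\partial^-U|-|\partial^-U|\\
&\le(\theta_1-\delta)|\partial^+U|+(\theta_2-\delta)|\partial^-U|+\delta|\partial U|-|\partial^-U|=b(U).
\end{align*}
The resulting flow is the indicator of a $d_1$-regular graph $G_1$ that contains $R_1$ and avoids $R_2$. Let $G_2=G\setminus G_1$. For $|U|\le|V|/2$, another use of \eqref{eq:balanced} gives
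\[|G_i\cap\partial U|\ge|R_i\cap\partial U|\ge(\theta_i-2\delta)|\partial U|\ge(1-8\delta)\theta_i\cdot\eta d|U|=(1-8\delta)\eta d_i|U|.\qedhere\]
\end{proof}

\subsection{The splitting step}
\begin{proposition}\label{prop:split}
Under \eqref{eq:hyp}, $G$ has a random decomposition $(G_1,G_2)$ such that $G_i$ is always a $d_i$-regular $(1-8\delta)\eta$-expander and, for all edge sets $S_1,S_2$,
\[\mb P[S_1\subseteq G_1,\ S_2\subseteq G_2]\le\prod_{i=1,2}\bigl((1+8\delta)\theta_i\bigr)^{|S_i|}.\]
\end{proposition}
\begin{proof}
Independently place each edge in $R_1$, in $R_2$, or in neither, with probabilities $\theta_1-\delta$, $\theta_2-\delta$ and $2\delta$. For $U\in\mc U$, let $\mc B_U$ be the event that $(R_1,R_2)$ is not balanced at $U$. This event is determined by the edges in $\partial U$. By Lemma~\ref{lem:Hoeffding}, expansion and \eqref{eq:hyp},
\[\mb P[\mc B_U]\le8\exp(-\delta^2|\partial U|/2)\le8\exp(-\eta d^{1/3}|U|/2)\le8(8d)^{-2|U|}\le(8d^2)^{-|U|}.\]

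We apply Lemma~\ref{lem:LLL} with $x_U=(2d^2)^{-|U|}$. A connected set of size $s$ containing a vertex $v$ is the vertex set of a walk of length $2s-2$ from $v$, obtained by traversing a spanning tree. Hence
\[\sum_{U\in\mc U:\,v\in U}x_U\le\sum_{s\ge1}d^{2s-2}(2d^2)^{-s}=d^{-2}.\]
If $e\in\partial U$, then $U$ contains an end of $e$. Therefore $w(\{e\})\ge1-2d^{-2}\ge1-1/d$, and so $w(T)\ge(1-1/d)^{|T|}$ for every edge set $T$. In particular $w(\partial U)\ge(1-1/d)^{d|U|}\ge4^{-|U|}$. This gives $\mb P[\mc B_U]\le x_Uw(\partial U)$, as required.

Sample $(R_1,R_2)$ conditioned on no $\mc B_U$ occurring, and take $(G_1,G_2)$ from Proposition~\ref{prop:extend}. We may assume that $S_1,S_2$ are disjoint subsets of $G$. If $S_1\subseteq G_1$ and $S_2\subseteq G_2$, then $S_1\cap R_2=S_2\cap R_1=\emptyset$. The latter event is determined by the edges in $S_1\cup S_2$, and before conditioning it has probability $\prod_i(\theta_i+\delta)^{|S_i|}$. The claimed bound follows from Lemma~\ref{lem:LLL}, since
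\[\frac{\theta_i+\delta}{1-1/d}\le\frac{1+4\delta}{1-\delta^3}\,\theta_i\le(1+8\delta)\theta_i.\qedhere\]
\end{proof}

\subsection{Recursion}
\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Choose $D$ so that $88D^{-1/3}\le1/2$ and $(\eta/2)x^{1/3}\ge4\log(8x)$ for all $x\ge D$. For nonempty $I\subseteq[m]$, put $d_I=\sum_{i\in I}d_i\ge D$ and $\delta_I=d_I^{-1/3}$. Form a binary tree with root $[m]$ by dividing each set of size at least two into two parts whose sizes differ by at most one. Each child $J$ of $I$ satisfies $d_J/d_I\ge\frac13\cdot\frac D{D+1}\ge\frac14$, and therefore also $d_J/d_I\le\frac34$. So along any path from the root to a leaf,
\begin{equation}\label{eq:sum}
\sum_I8\delta_I\le8D^{-1/3}\sum_{j\ge0}(3/4)^{j/3}\le88D^{-1/3}\le1/2.
\end{equation}

Start with $G_{[m]}=G$. Working down the tree one node at a time, use Proposition~\ref{prop:split} with fresh randomness to split $G_I$ into $d_J$-regular graphs $G_J$, one for each child $J$. This is always possible: by \eqref{eq:sum}, the expansion constant stays at least $\eta\prod_I(1-8\delta_I)\ge\eta/2$, so \eqref{eq:hyp} continues to hold. Put $G_i=G_{\{i\}}$.

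Given edge sets $S_1,\dots,S_m$, let $S_J=\bigcup_{i\in J}S_i$. We may assume that the $S_i$ are disjoint. If $S_i\subseteq G_i$ for all $i$, then $S_J\subseteq G_J$ for every node $J$. Conditionally on all earlier splits, this holds for the two children $J$ of $I$ with probability at most $\prod_J((1+8\delta_I)d_J/d_I)^{|S_J|}$. Multiply these bounds over $I$. For each edge of $S_i$, the ratios $d_J/d_I$ telescope to $d_i/d$, and the factors $1+8\delta_I$ have product at most $e^{1/2}$ by \eqref{eq:sum}. As $e^{1/2}d_i/d\le e^{1/2}(1+1/D)/m\le2/m$, the decomposition is $(2/m)$-spread.

Finally, every regular bipartite graph has a $1$-factorization, by K\H{o}nig's theorem. This proves the last assertion when $d<D$. Otherwise take $m=\lfloor d/D\rfloor$, fix disjoint palettes of sizes $d_1,\dots,d_m$, and properly color each $G_i$ from the $i$th palette. The color of an edge determines the part containing it, so this coloring is $(2/m)$-spread, and $2/m\le4D/d$.
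\end{proof}

\begin{remark}\label{rem:compare}
Some hypothesis on cuts is necessary. Take two copies of $K_{d,d}$, delete an edge $a_jb_j$ from the $j$th copy, and add $a_1b_2$ and $a_2b_1$. A regular spanning subgraph contains both new edges or neither. So no random decomposition into $m$ regular graphs has spread below $m^{-1/2}$.

The corresponding result \cite[Theorems 3 and 9]{JP} concerns graphs with sides of size $n$ and degree $d\ge\varepsilon n$, with $m$ a power of a large constant $S$. Its hypothesis of $0$-niceness, as printed, does not exclude the example above. What its proof uses is \cite[Remark 12]{JP}, which gives $e(A',B\setminus B')\ge d|A'|/100$ whenever $|A'|\ge\max(|B'|,n/S)$ and $|A'|+|B'|\le n$, and likewise with the sides exchanged. The same bound is automatic when $|B'|\le|A'|<n/S\le d/2$. Graphs with this property are therefore $(1/200)$-expanders, and Theorem~\ref{thm:spread} gives the spread asserted in \cite{JP} for all of them.
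\end{remark}

\section{Proof of Theorem \ref{thm:main}}
We construct an $O(1/n)$-spread random design of each kind. All implicit constants in this section are absolute, and all orders are large.

\subsection{Latin squares}
Let $G$ be $d$-regular and bipartite, with sides of size $t\le4d/3$. A set $U$ spans at most $|U|^2/4$ edges, so for $|U|\le t$ we have $|\partial U|\ge(d-t/2)|U|\ge d|U|/3$. Thus $G$ is a $(1/3)$-expander, and Theorem~\ref{thm:spread} gives it an $O(1/t)$-spread random $1$-factorization. Taking $G=K_{t,t}$ gives an $O(1/t)$-spread Latin square. We will also take $G=K_{t,t}^-$, the graph $K_{t,t}$ with a perfect matching removed.

\subsection{Complete graphs}
A \emph{Latin array} of order $t$ is a set of entries $(x,y,c)$, with row $x\in[t]$, column $y\in[t]$ and color $c$, no two of which agree in two coordinates. A $1$-factorization of $K_{t,t}^-$ is a Latin array with $t-1$ colors that fills exactly the off-diagonal cells.

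\begin{lem}\label{lem:double}
Let $P,Q$ be independent $q$-spread random Latin arrays of order $t$ with fixed disjoint color sets. Suppose that $P$ fills all cells and $Q$ fills exactly the off-diagonal cells. Then the complete graph on $\{x^0,x^1:x\in[t]\}$ has a $4q$-spread random proper edge-coloring in which every color at $x^0$ or $x^1$ occurs in row $x$ or column $x$ of $P\cup Q$.
\end{lem}
\begin{proof}
Form a multigraph on $[t]$ with an edge $xy$ of color $c$ for each $(x,y,c)\in P\cup Q$. Distinct vertices are joined by four edges, and each vertex has one loop. At each vertex, each color occurs on at most two half-edges.

We split the vertices $x$ into $x^0,x^1$ one at a time, halving the edge multiplicities at $x$. When $x$ is reached, it is joined by four edges to each other unsplit vertex and by two edges to each vertex $y^j$ already created. So there is a perfect matching of the half-edges at $x$ in which one pair forms the loop and the two members of every other pair lead to the same neighbor. A second, partial, matching pairs the half-edges of equal color. The union of two matchings is bipartite; attach one class to $x^0$ and the other to $x^1$. This halves the multiplicities, turns the loop into the edge $x^0x^1$, and repeats no color at $x^0$ or at $x^1$. After all splits we have a properly colored $K_{2t}$.

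Each colored edge $(x^iy^j,c)$ comes from $(x,y,c)$ or $(y,x,c)$, and distinct edges come from distinct entries. Thus a given set of $s$ colored edges can occur only if $P\cup Q$ contains one of at most $2^s$ specified sets of $s$ entries. By (S1), this has probability at most $2^s(2q)^s$.
\end{proof}

Taking $P$ and $Q$ to be the $1$-factorizations of $K_{t,t}$ and $K_{t,t}^-$ above uses $2t-1$ colors. Hence $K_{2t}$ has an $O(1/t)$-spread random $1$-factorization.

\subsection{Steiner triple systems}
The constructions of Bose and Skolem need colorings with a prescribed color missing at each vertex. We obtain these by renaming colors.

\begin{lem}\label{lem:rename}
Let $\phi$ be a $q$-spread random $1$-factorization of a $d$-regular graph $G$, and let $v$ be a vertex. Rename the colors so that each edge $vw$ has color $w$, and let $\psi$ be the resulting coloring of $G-v$. Then $\psi$ is $dq^2$-spread, and color $w$ is missing at $w$ for every neighbor $w$ of $v$.
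\end{lem}
\begin{proof}
The second assertion is clear. Consider $s$ colored edges of $G-v$, using $r\le s$ colors $w$. For these to occur in $\psi$, the coloring $\phi$ must contain $s+r$ colored edges that are determined by the $r$ values $\phi(vw)$. There are at most $d^r$ choices for those values, so the probability is at most $d^rq^{s+r}$. Each edge has one of $d$ colors, so $dq\ge1$, and the bound is at most $(dq^2)^s$.
\end{proof}

For odd $m$, let $M=[m]$ and let $\mu:M\to M$ be the identity. For $m=2t$, let $M=\{x^0,x^1:x\in[t]\}$ and $\mu(x^0)=\mu(x^1)=x^0$.

\begin{proposition}\label{prop:missing}
The complete graph on $M$ has an $O(1/m)$-spread random proper edge-coloring with color set $M$ in which $\mu(u)$ is the unique color missing at $u$, for each $u\in M$.
\end{proposition}
\begin{proof}
Uniqueness is automatic, since all degrees are $m-1$. For odd $m$, apply Lemma~\ref{lem:rename} to our $1$-factorization of $K_{m+1}$.

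For $m=2t$, write the edges of $K_{t+1,t+1}^-$ as $a_yb_c$, with distinct $y,c\in\{0,\dots,t\}$. Lemma~\ref{lem:rename} with $v=a_0$ gives an $O(1/t)$-spread coloring $\psi$ with colors $b_1,\dots,b_t$. Then
\[P=\{(x,y,c):\psi(a_yb_c)=b_x\}\]
is an $O(1/t)$-spread Latin array of order $t$ that fills all cells and has colors $0,\dots,t$. Color $x\in[t]$ is absent from row $x$ because $\psi$ misses color $b_x$ at the vertex $b_x$. It is absent from column $x$ because $a_xb_x$ is not an edge. Apply Lemma~\ref{lem:double} to $P$ and an independent $O(1/t)$-spread $1$-factorization $Q$ of $K_{t,t}^-$ with $t-1$ new colors. The result has $2t$ colors, and color $x\in[t]$ is missing at $x^0$ and $x^1$. Identify each color $x\in[t]$ with $x^0$, and the other $t$ colors with the remaining elements of $M$ in a fixed way.
\end{proof}

\begin{proposition}\label{prop:STS}
For $n\equiv1,3\pmod6$, there is an $O(1/n)$-spread random Steiner triple system on $n$ points.
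\end{proposition}
\begin{proof}
Either $n=3m$ with $m$ odd, or $n=3m+1$ with $m$ even. Use the point set $M\times\mb Z_3$, with an extra point $\infty$ in the second case. Take independent colorings $\psi_i$, $i\in\mb Z_3$, from Proposition~\ref{prop:missing}, and put
\begin{align*}
\mc T&=\bigl\{\{(u,i),(v,i),(\psi_i(uv),i+1)\}:u\ne v,\ i\in\mb Z_3\bigr\},\\
\mc F_1&=\bigl\{\{(u,0),(u,1),(u,2)\}:\mu(u)=u\bigr\},\\
\mc F_2&=\bigl\{\{\infty,(u,i),(\mu(u),i+1)\}:\mu(u)\ne u,\ i\in\mb Z_3\bigr\}.
\end{align*}
The triples of $\mc T$ cover every pair in $M\times\mb Z_3$ exactly once, except that they miss the pairs $\{(u,i),(\mu(u),i+1)\}$. Those pairs are covered exactly once by $\mc F_1\cup\mc F_2$. For odd $m$, the family $\mc F_2$ is empty. For even $m$, the pairs $\{(x^1,i),(x^0,i+1)\}$ partition $M\times\mb Z_3$, so each pair containing $\infty$ is also covered exactly once. Thus $\mc T\cup\mc F_1\cup\mc F_2$ is a Steiner triple system.

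It remains to randomize the fixed triples. Relabel the points by independent uniformly random permutations $\sigma_1$ and $\sigma_2$ of
\[V_1=\{(u,0):\mu(u)=u\}\qquad\text{and}\qquad V_2=\{(u,i):\mu(u)\ne u,\ i\in\mb Z_3\}.\]
Each triple of $\mc F_j$ contains exactly one point of $V_j$, and each point of $V_j$ lies in exactly one triple of $\mc F_j$. The image of $\mc F_1$ depends only on $\sigma_1$, and amounts to a uniformly random bijection between $V_1$ and a fixed set of pairs. As $|V_1|\ge m/2$, it is $O(1/n)$-spread by (S2). Given $\sigma_1$, the same argument applies to the image of $\mc F_2$, which is empty or has $3m/2$ triples. Given both permutations, the image of $\mc T$ is $O(1/n)$-spread, since its triples correspond one-to-one to the colored edges of the independent colorings $\psi_i$. Now apply (S1) twice.
\end{proof}

\subsection{From spread to thresholds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
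We have constructed $O(1/n)$-spread Steiner triple systems and $1$-factorizations of $K_{n,n}$ and $K_{2n}$. In each case the ground set $X$ has size $\Theta(n^3)$. By Theorem~\ref{thm:FKNP}, there is a constant $C_0$ such that $X_{p_0}$ contains the required design with probability $1-o(1)$, where $p_0=C_0\log n/n$. This proves (1) and (2).

For (3) and (4), let $d\in\{n,2n-1\}$ be the number of colors. The set $X_{p_0}$ gives the edges independent lists whose sizes are $\operatorname{Bin}(d,p_0)$. If $C\ge\max(2e^2C_0,3)$, then a given list has size at least $k$ with probability at most $(edp_0/k)^k\le e^{-k}\le n^{-3}$. So with probability $1-o(1)$, all lists have size less than $k$. Independently extend each list of size less than $k$ to a uniformly random $k$-set containing it, and replace any other list by a uniformly random $k$-set. By symmetry, this is a random $(k,d)$-list assignment. With probability $1-o(1)$ it contains all the original lists, and hence admits a proper coloring.
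\end{proof}

\end{document}
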